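\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\B{\mathcal B}
\def\Aloc{\mathcal A_{\mathrm{loc}}}
\def\Bloc{\mathcal B_{\mathrm{loc}}}
\def\hatJ{\hat J}
\newcommand{\qfac}[1]{(q;q)_{#1}}
\newcommand{\qbinom}[2]{\binom{#1}{#2}_{\!q}}

\title{The $C$--polynomial of twist knots from a Chebyshev recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garoufalidis and Sun found the minimal $q$--difference equation for the
cyclotomic function of every twist knot. Their proof combines recursions for
auxiliary multisums with the irreducibility of the $A$--polynomial of twist
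knots. We give a short proof which uses neither.

After a rescaling, the operators for all twist knots, of both signs, come from
one Chebyshev recursion in a first order operator. The equation is then a
telescoping sum, and its coefficients are read off from a geometric series. It
is minimal because consecutive Chebyshev polynomials are coprime. The same
recursion shows that the $C$--polynomial of a nontrivial twist knot defines a
rational curve.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

\subsection{The non-commutative $C$--polynomial of a knot}

Habiro \cite{H} expanded the colored Jones function of a knot $K$ in the form
\[
J_K(n)=\sum_{k=0}^{n-1}\hatJ_K(k)\prod_{j=1}^k\,(q^n+q^{-n}-q^j-q^{-j}).
\]
The sequence $\hatJ_K\colon\BN\to\BZ[q^{\pm1}]$ is the \emph{cyclotomic
function} of $K$. It obeys a linear $q$--difference equation, by Garoufalidis
and L\^e \cite{GL}. In \cite{GS1}, Garoufalidis and Sun took the equation of
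least order as a knot invariant and computed it for all twist knots. The goal of
this paper is a simpler proof of their formula.

Let us fix the language. For $f\colon\BN\to\BQ(q)$, put $(Ef)(n)=f(n+1)$ and
$(Qf)(n)=q^nf(n)$. Let $\Aloc=\BQ(q,Q)\langle E\rangle$, with
$Ea(Q)=a(qQ)E$. The operators $P\in\Aloc$ such that $(Pf)(n)=0$ for all large $n$
form a left ideal $I_f$. It is generated by the operators with polynomial
coefficients that annihilate $f$ for every $n$, since a left factor in
$\BQ(q)[Q]$ removes both the denominators and the finitely many exceptional $n$.
By Euclidean division, a nonzero $I_f$ is generated by its monic element of least
order.

\begin{definition}[{\cite[Definition 1.2]{GS1}}]
The \emph{non-commutative $C$--polynomial} of $K$ is the monic generator of
$I_{\hatJ_K}$. Its value at $q=1$ is the \emph{$C$--polynomial} of $K$.
\end{definition}

\subsection{The cyclotomic function of twist knots}

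Write $(z;q)_r=\prod_{j=0}^{r-1}(1-q^jz)$ for $r\ge0$, and set $1/\qfac{r}=0$ for
$r<0$. For $0\le b\le a$, let $\qbinom ab=\qfac a/(\qfac b\qfac{a-b})$.

For $p\in\BZ$, let $K_p$ be the twist knot with $p$ full twists, numbered so that
$K_1=3_1$, $K_2=5_2$ and $K_{-1}=4_1$. The only fact from topology that we need is
the formula of Habiro and Masbaum \cite[Theorem 5.1]{Ma} for its cyclotomic
function $\hatJ_p$. It is also the starting point of \cite{GS1}, whose
normalization we keep. It states that $\hatJ_p(n)=\gamma(n)\beta_p(n)$ for
$n\ge0$, where $\gamma(n)=(-1)^nq^{n(n+3)/2}\qfac n$ and
\begin{equation}
\label{eq.beta}
\beta_p(n)=\sum_{k\ge0}(-1)^kq^{pk(k+1)+\binom k2}(1-q^{2k+1})\,e_k(n),
\qquad
e_k(n)=\frac1{\qfac{n-k}\qfac{n+k+1}}.
\end{equation}
We regard $e_k$ and $\beta_p$ as functions on $\BZ$. Note that $e_k(n)=0$ for
$k>n$, and that $\beta_p(0)=1$.

\subsection{The non-commutative $C$--polynomial of twist knots}

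Throughout, $d=|p|$.

\begin{definition}
\label{def.Cp}
For $m\ge0$ and $i\ge1$, let
\begin{align*}
s^+_{m,i}&=\sum_{j=0}^{m-i}\qbinom{m-j}{i}\qbinom{i+j-1}{j}(q^{1-i}Q^2)^j,\\
s^-_{m,i}&=\sum_{j=0}^{m-i}\qbinom{m-j-1}{i-1}\qbinom{i+j}{j}(q^{-i}Q^2)^j,
\end{align*}
both sums being empty when $i>m$. For $1\le i\le d$, let
\[
c_{p,i}(Q)=(q^{1-i}Q;q)_{i-1}\cdot
\begin{cases}
(qQ)^i\,(s^+_{d,i}-Qs^+_{d-1,i}) & \text{if } p>0,\\[1mm]
Q^{2p+i+1}\,(Qs^-_{d-1,i}-s^-_{d,i}) & \text{if } p<0.
\end{cases}
\]
Finally, let
\[
C_p(E,Q,q)=E^d+\sum_{i=1}^d c_{p,i}(q^dQ)\,E^{d-i}.
\]
\end{definition}

This is the operator of \cite[Definition 1.3]{GS1}, with the coefficients listed
from the top: the coefficient called $a_p(q^n,i)$ there is
$c_{p,d-i}(q^{n+d})$, term by term.

\begin{theorem}[{\cite[Theorem 1]{GS1}}]
\label{thm.main}
Let $p$ be any integer. The twist knot $K_p$ has non-commutative
$C$--polynomial $C_p(E,Q,q)$. When $p\neq0$, the equation $(C_p\hatJ_p)(n)=0$
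holds for every $n\ge0$.
\end{theorem}

\subsection{Relation with earlier work}

The proof in \cite{GS1} has two halves. The first verifies a
Wilf--Zeilberger certificate \cite{WZ} by induction on $p$, using recursions for
auxiliary terms in five discrete variables, separately for each sign of $p$. The
second proves minimality. It establishes a three-term recursion for
$C_p(E,Q,1)$, matches it with the recursion of Hoste and Shanahan \cite{HS1} for
the $A$--polynomial through a rational map of degree two, and then appeals to the
irreducibility of the $A$--polynomial, which rests on \cite{HS2}.

The formula has since been applied in \cite{GS2,Pa}. Mironov and Morozov
\cite{MM} give analogous equations for HOMFLY-PT polynomials, and Morozov and
Tselousov \cite{MT} give a relation which changes both the color and the number of
twists. We know of no second proof of Theorem~\ref{thm.main}.

Our observation is that the three-term recursion of \cite[Theorem 2]{GS1} lifts
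to the operators themselves, in the form \eqref{eq.V} below, and that the whole
theorem follows from the lift. Several ingredients are borrowed. The function
$e_k(n)$ is, up to a constant, the kernel in the definition of a Bailey pair. Its
eigenvalue equation \eqref{eq.eigen} is a form of the recursion defining Habiro's
basis $R_n$ of the skein module of the solid torus \cite{Ma}; the action of the
core curve on that basis is also used in \cite{PR}. Our telescoping term $G_k$ is,
up to normalization, the one given by the certificate of \cite{GS1}. Arguments
like that of Lemma~\ref{lem.comm} are familiar from character varieties of twist
knots; see Nagasato and Tran \cite{NT}. The passage from $q=1$ to generic $q$ is
the standard criterion recorded in \cite[Section 4.1]{GK}, and we include its
proof.

\subsection{Plan of the proof}

In Section~\ref{sec.rec} we define operators $L_p$ and show that $L_p\beta_p=0$.
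In Section~\ref{sec.coeff} we expand $L_p$ and recognize it as a rescaling of
$C_p$. In Section~\ref{sec.min} we show that $L_p$ is irreducible, which finishes
the proof. Section~\ref{sec.odds} draws two consequences at $q=1$, and the
Appendix lists the first examples.

\section{A Chebyshev recursion}
\label{sec.rec}

Let $T$ be the backward shift, $(Tf)(n)=f(n-1)$. The algebra
$\B=\BQ(q)[Q^{\pm1}]\langle T\rangle$, with $Ta(Q)=a(q^{-1}Q)T$, acts on functions
$\BZ\to\BQ(q)$. Put
\[
X=Q^{-1}(1-T)+qQ.
\]
Define $V_m\in\B$ for all $m\in\BZ$ by
\begin{equation}
\label{eq.V}
V_{-1}=Q,\qquad V_0=1,\qquad V_{m+1}+qV_{m-1}=V_mX,
\end{equation}
and let
\[
L_p=V_p-V_{p-1}.
\]

\begin{proposition}
\label{prop.kill}
For every $p\in\BZ$ we have $L_p\beta_p=0$.
\end{proposition}

\begin{proof}
Since $e_k(n-1)=(1-q^{n-k})(1-q^{n+k+1})e_k(n)$ for all $n\in\BZ$, we have
\begin{equation}
\label{eq.eigen}
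Xe_k=(q^{-k}+q^{k+1})\,e_k.
\end{equation}
So $m\mapsto (V_me_k)(n)$ satisfies a recursion with constant coefficients and
characteristic roots $q^{-k}$ and $q^{k+1}$. Its solution is
\[
(1-q^{2k+1})(V_me_k)(n)=
\Bigl(q^{-mk}(1-q^{n+k+1})-q^{m(k+1)+2k+1}(1-q^{n-k})\Bigr)e_k(n),
\]
as one sees by checking $m=0$ and $m=-1$. Subtracting the case $m=p-1$ from the
case $m=p$ gives
\[
(1-q^{2k+1})(L_pe_k)(n)=
\frac{q^{-pk}(1-q^k)}{\qfac{n-k}\qfac{n+k}}
+\frac{q^{p(k+1)+k}(1-q^{k+1})}{\qfac{n-k-1}\qfac{n+k+1}}.
\]
After multiplication by $(-1)^kq^{pk(k+1)+\binom k2}$, the right side becomes
$G_k-G_{k+1}$, where
\[
G_k=\frac{(-1)^kq^{pk^2+\binom k2}(1-q^k)}{\qfac{n-k}\qfac{n+k}}.
\]
Now sum over $k\ge0$. The left side gives $(L_p\beta_p)(n)$ by \eqref{eq.beta}.
The right side gives zero, because $G_0=0$ and $G_k=0$ for $k>n$.
\end{proof}

\section{The coefficients of the recursion}
\label{sec.coeff}

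\begin{lemma}
\label{lem.V}
For $m\ge0$ we have
\begin{align*}
V_m&=Q^{-m}+Q^{-m}\sum_{i=1}^m(-1)^iq^{\binom i2}s^+_{m,i}\,T^i,\\
V_{-m-1}&=Q^{m+1}+Q^{1-m}\sum_{i=1}^m(-1)^iq^{\binom i2-i}s^-_{m,i}\,T^i.
\end{align*}
\end{lemma}

\begin{proof}
Let $t$ be a central variable. By \eqref{eq.V}, right multiplication by
$1-tX+qt^2$ sends both
\[
\sum_{m\ge0}V_mt^m\in\B[[t]]
\qquad\text{and}\qquad
-\sum_{m<0}V_mt^m\in\B((t^{-1}))
\]
to $1-qtQ$. We have
\[
1-tX+qt^2=D+tQ^{-1}T,\qquad\text{where } D=(1-t/Q)(1-qtQ).
\]
In either ring this element has inverse
$\sum_{i\ge0}D^{-1}(-tQ^{-1}TD^{-1})^i$, since $tQ^{-1}TD^{-1}$ is $O(t)$ in the
first ring and $O(t^{-1})$ in the second. Multiply the inverse on the left by
$1-qtQ$ and move every $T$ to the right. We find that the two series are the
expansions, at $t=0$ and at $t=\infty$, of $\sum_{i\ge0}F_iT^i$, where
\[
F_i=\frac{(-1)^iq^{\binom i2}Q^{-i}\,t^i}{(t/Q;q)_{i+1}\,(q^{1-i}tQ;q)_i}
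=-\frac{(-1)^iq^{\binom i2-i}Q^{1-i}\,t^{-i-1}}
{(q^{-i}Q/t;q)_{i+1}\,(1/(tQ);q)_i}.
\]
The term $F_0=1/(1-t/Q)$ contributes $Q^{-m}$ to $V_m$ and $Q^{m+1}$ to
$V_{-m-1}$. For $i\ge1$, expand the denominators by the $q$--binomial theorem
\[
\frac1{(z;q)_{r+1}}=\sum_{j\ge0}\qbinom{r+j}{j}z^j.
\]
The coefficient of $t^m$ in the first expression for $F_i$ is
\[
(-1)^iq^{\binom i2}Q^{-i}\sum_{j=0}^{m-i}
\qbinom{m-j}{i}Q^{-(m-i-j)}\qbinom{i+j-1}{j}(q^{1-i}Q)^j,
\]
and the coefficient of $t^{-m-1}$ in minus the second is
\[
(-1)^iq^{\binom i2-i}Q^{1-i}\sum_{j=0}^{m-i}
\qbinom{i+j}{j}(q^{-i}Q)^j\qbinom{m-j-1}{i-1}Q^{-(m-i-j)}.
\]
These are the stated coefficients of $T^i$.
\end{proof}

Let $p\neq0$. By Lemma~\ref{lem.V},
\begin{equation}
\label{eq.L}
Q^pL_p=1-Q+\sum_{i=1}^d(-1)^iq^{\binom i2}
\left\{
\begin{array}{ll}
s^+_{d,i}-Qs^+_{d-1,i} & (p>0)\\[1mm]
q^{-i}Q^{2p+1}(Qs^-_{d-1,i}-s^-_{d,i}) & (p<0)
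\end{array}
\right\}T^i.
\end{equation}
Since $s^\pm_{d,d}=1$ and $s^\pm_{d-1,d}=0$, the operator $L_p$ has degree $d$ in
$T$, and its leading coefficient is, up to sign, a monomial in $q^{\pm1}$ and
$Q^{\pm1}$.

\begin{corollary}
\label{cor.rec}
If $p\neq0$, then $(C_p\hatJ_p)(n)=0$ for all $n\ge0$.
\end{corollary}

\begin{proof}
For $n\ge i\ge1$ and $Q=q^n$ we have
\begin{equation}
\label{eq.gamma}
\frac{\gamma(n)}{\gamma(n-i)}
=(-1)^iq^{-\binom i2}(qQ)^i\,(1-Q)\,(q^{1-i}Q;q)_{i-1}.
\end{equation}
Together with \eqref{eq.L} and Definition~\ref{def.Cp}, this gives for $n\ge d$
\[
\frac{q^{pn}\gamma(n)}{1-q^n}\,(L_p\beta_p)(n)
=\hatJ_p(n)+\sum_{i=1}^dc_{p,i}(q^n)\,\hatJ_p(n-i).
\]
The left side vanishes by Proposition~\ref{prop.kill}. Replace $n$ by $n+d$.
\end{proof}

\section{Minimality and the proof of Theorem \ref{thm.main}}
\label{sec.min}

A bar will denote evaluation at $q=1$, where $Q$ and $T$ commute. Put
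$x=\bar X=Q+Q^{-1}-Q^{-1}T$, so that $\BC(Q)[T]=\BC(Q)[x]$. Define Chebyshev
polynomials $f_m\in\BZ[x]$ for $m\in\BZ$ by
\[
f_{-1}=f_0=1,\qquad f_{m+1}+f_{m-1}=xf_m.
\]
Then
\begin{equation}
\label{eq.linear}
\bar L_p=f_p(x)-Qf_{p-1}(x),
\end{equation}
because both sides satisfy the same recursion in $p$, and both equal $1-Q$ for
$p=0$ and $x-1-Q$ for $p=1$.

\begin{lemma}
\label{lem.comm}
If $p\neq0$, then $\bar L_p$ is irreducible of degree $d$ in $\BC(Q)[T]$.
\end{lemma}

\begin{proof}
The degree is $d$ by \eqref{eq.L}. No $f_m$ is zero, since $f_m(2)=1$. A common
factor of $f_p$ and $f_{p-1}$ would divide every $f_m$, including $f_0=1$. Hence
\eqref{eq.linear} is linear in $Q$ with coprime coefficients, so it is irreducible
in $\BC[x,Q]$. By Gauss's lemma it is irreducible in $\BC(Q)[x]$.
\end{proof}

\begin{lemma}
\label{lem.irred}
If $p\neq0$, then $L_p$ is not a product of two operators of positive degree in
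$\Bloc=\BQ(q,Q)\langle T\rangle$.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset\BQ(q,Q)$ be the ring of fractions whose denominator is not
divisible by $q-1$. It is stable under $Q\mapsto q^{-1}Q$, and evaluation at $q=1$
is a ring homomorphism $\mathcal O\langle T\rangle\to\BQ(Q)[T]$.

Suppose that $L_p=AB$. Write $A=(q-1)^aA_0$ and $B=(q-1)^bB_0$, where
$A_0,B_0\in\mathcal O\langle T\rangle$ have nonzero images. Since
$\bar A_0\bar B_0$ and $\bar L_p$ are nonzero, $a+b=0$ and
$\bar L_p=\bar A_0\bar B_0$. Evaluation cannot raise degrees, and $L_p$ and
$\bar L_p$ both have degree $d$. So $\deg\bar A_0=\deg A$ and
$\deg\bar B_0=\deg B$. One of these is zero by Lemma~\ref{lem.comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For $p=0$, Proposition~\ref{prop.kill} reads $(1-q^n)\beta_0(n)=0$. Thus
$\hatJ_0(n)=0$ for $n\ge1$, and $I_{\hatJ_0}$ is generated by $1=C_0$.

Let $p\neq0$, and let $I\subset\Bloc$ be the left ideal of operators that
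annihilate $\beta_p$ for all large $n$. This ideal is proper. Otherwise, as
$\beta_p(0)=1$, there would be a largest $N$ with $\beta_p(N)\neq0$. Then
$(L_p\beta_p)(N+d)$ would be $\pm\beta_p(N)$ times a power of $q$, contradicting
Proposition~\ref{prop.kill}.

A nonzero element of $I$ of least degree therefore has positive degree. By
Euclidean division it is a right factor of $L_p\in I$, so by
Lemma~\ref{lem.irred} its degree is $d$.

Now take a nonzero $P\in I_{\hatJ_p}$ of order $r$. By \eqref{eq.gamma}, dividing
the equation $(P\hatJ_p)(n-r)=0$ by $\gamma(n)$ produces a nonzero element of $I$
of degree at most $r$. Hence $r\ge d$. The operator $C_p$ is monic of order $d$
and lies in $I_{\hatJ_p}$ by Corollary~\ref{cor.rec}, so it is the monic
generator.
\end{proof}

\section{Odds and ends}
\label{sec.odds}

Write $C_p(E,Q)=C_p(E,Q,1)$. At $q=1$ the right side of \eqref{eq.gamma} is
$(Q^2-Q)^i$, so $C_p(E,Q)$ is obtained from $E^dQ^p(1-Q)^{-1}\bar L_p$ by
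substituting $T=(Q^2-Q)/E$. With \eqref{eq.linear}, this gives the closed form
\begin{equation}
\label{eq.closed}
C_p(E,Q)=\frac{E^{|p|}Q^p}{1-Q}\bigl(f_p(x)-Qf_{p-1}(x)\bigr),
\qquad x=Q+\frac1Q+\frac{1-Q}E.
\end{equation}

\begin{corollary}
{\rm(a)} Let $u=E+Q-Q^2+EQ^2$. The polynomials $C_p=C_p(E,Q)$ satisfy
\begin{align*}
C_{p+2}&=uC_{p+1}-E^2Q^2C_p && \text{for } p\ge0,\\
Q^2C_{p-2}&=uC_{p-1}-E^2C_p && \text{for } p\le0.
\end{align*}
{\rm(b)} For $p\neq0$, the equation $C_p(E,Q)=0$ defines an irreducible curve of
genus zero in $(\BC^*)^2$.
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{eq.closed} and the recursion for $f_m$, since
$u=EQx$.

For part (b), note that $\bar L_p$ is irreducible over $\BC(Q)$ and has nonzero
constant term. So $C_p(E,Q)$, which is obtained from it by rescaling the variable
and reversing the coefficients, is irreducible over $\BC(Q)$. Being monic in $E$,
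it is irreducible in $\BC[Q^{\pm1}][E]$. On the curve we have
$Q=f_p(x)/f_{p-1}(x)$ and $E=(1-Q)/(x-Q-Q^{-1})$, so its function field is
$\BC(x)$.
\end{proof}

Part (a) and the irreducibility over $\BQ$ are Theorems 2(a) and 3(b) of
\cite{GS1}. The genus is Theorem 4 of that paper, where a proof by counting
singularities is outlined and the details are deferred.

\appendix

\section{The first operators}

For $1\le|p|\le2$, the recursion \eqref{eq.V} gives
\begin{align*}
QL_1&=1-Q-T,\\
Q^2L_2&=1-Q-(1+q-Q+Q^2)T+qT^2,\\
qL_{-1}&=qQ(1-Q)+T,\\
qQL_{-2}&=qQ^3(1-Q)+\bigl(1-Q+(1+q^{-1})Q^2\bigr)T-T^2.
\end{align*}
The corresponding non-commutative $C$--polynomials are
\begin{align*}
C_1&=E+q^2Q,\\
C_2&=E^2+q^3Q(1+q-q^2Q+q^4Q^2)E+q^6Q^2(1-qQ),\\
C_{-1}&=E-1,\\
C_{-2}&=E^2-(1+q^{-1}-q^{-2}Q^{-1}+q^{-4}Q^{-2})E+q^{-1}-q^{-2}Q^{-1}.
\end{align*}

\end{document}
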